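\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sub}{\subseteq}
\newcommand{\e}{\epsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathbf{X}}
\renewcommand{\P}{\mathbf{P}}

\DeclareMathOperator*{\Exp}{\mathbb{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\udeg}{udeg}

\title{A short proof of the weak regularity lemma for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

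\maketitle

\begin{abstract}
The weak regularity lemma of Moshkovitz and Woodruff expresses a polynomial map over a finite field through a few forms, one of which has maximal degree and is nearly independent of the others. Its proof combines a regularization process with the quasi-linear relation between partition rank and analytic rank, a theorem with a long proof of its own.

We prove the lemma in full from first principles, with an explicit bound, in about four pages. There are two simplifications:
\begin{itemize}
    \item The theory of tensor ranks is replaced by two short lemmas on Jacobian matrices. One is a point count, and the other comes from expanding a determinant in two ways.
    \item The regularization process is replaced by a single extremal choice.
\end{itemize}
\end{abstract}

\section{Introduction}

A regularity lemma for polynomials rewrites given polynomials in terms of a few others that are distributed almost like independent variables. The classical lemmas of this kind, due to Green and Tao~\cite{GT09} and Kaufman and Lovett~\cite{KL08}, are basic tools of higher-order Fourier analysis, but the number of parts they produce is enormous. Moshkovitz and Woodruff~\cite{MW26} discovered that if only one part is asked to behave like a free variable, then polynomially many parts suffice for any fixed degree. They used this to bound the circuit size and the generalized ranks of a polynomial map in terms of its image. The purpose of this paper is to give a short and self-contained proof of their lemma.

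\subsection{Weak regularity for polynomials}

For a tuple $v=(v_1,\ldots,v_k)$ put $v'=(v_2,\ldots,v_k)$. We write $\P \sub \F[\X]$ when all components of $\P$ lie in the algebra generated by the components of $\X$. Probabilities refer to a uniform point of $\F^n$.

\begin{definition}[weak regularity~\cite{MW26}]\label{def:reg}
Let $\P$ be a tuple of $n$-variate polynomials over $\F=\F_q$. A \emph{weak $\e$-regular decomposition} of $\P$, of size $k$, is a tuple $\X=(X_1,\ldots,X_k)$ of forms of positive degree such that:
\begin{itemize}
    \item $\P \sub \F[\X]$ but $\P \nsubseteq \F[\X']$,
    \item $X_1$ has the largest degree among the $X_i$, and
    \item $\big|\Pr[\X=y]-q^{-1}\Pr[\X'=y']\big| \le \e q^{-k}$ for all $y \in \F^k$.
\end{itemize}
The empty tuple counts as such a decomposition when $\P$ is constant.
\end{definition}

The main theorem of~\cite{MW26}, in its strong form (Theorem~2.2 there), reads as follows.

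\begin{theorem*}[weak regularity lemma; see Theorem~\ref{thm:WRL}]
Let $c \ge 1$ and $d<\ch(\F_q)$. Any $m$ polynomials of degree at most $d$ over $\F_q$ have a weak $\e$-regular decomposition of some size $k \le (2mc)^{2^{d(1+o(1))}}$, with $\e q^{-k}=q^{-ck}$.
\end{theorem*}

Here the $o(1)$ depends on $d$ alone. We obtain the exponent $8d^2 2^d$.

\subsection{Structure versus randomness}

Most of the difficulty in the lemma lies in the fact that a biased polynomial has low rank. This was first shown in~\cite{GT09,KL08}, and polynomial bounds were found by Mili\'cevi\'c~\cite{Mil19} and Janzer~\cite{Jan20}. Cohen and Moshkovitz~\cite{CM23} obtained a linear bound over very large fields using algebraic geometry. Moshkovitz and Zhu~\cite{MZ22} obtained a quasi-linear bound over all finite fields, by developing a theory of local rank for tensors that involves random walks on zero sets and recursively constructed rational formulas. Recently Chen and Ye~\cite{CY26} removed the last logarithm, building on Mili\'cevi\'c's theorem on dense multilinear varieties and on the Schur complements of~\cite{MZ26}.

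The proof in~\cite{MW26} reaches the exponent $2^{d(1+o(1))}$ by quoting~\cite{MZ22}. Some such result cannot be avoided, because the weak regularity lemma itself implies a polynomial bound on the rank of a biased form (Remark~\ref{remark:converse}). Our main task is therefore to prove one simply. We show that a polynomial of degree $d<\ch(\F_q)$ with bias at least $q^{-r}$ has rank $O_d(r\log^d(2r))$. This bound is weaker than those of~\cite{MZ22,CY26}, and only its proof is new. The extra logarithms cost nothing in the statement above.

\subsection{The proof}

For a polynomial $f$ of degree $d$, with associated $d$-linear form $T$, the argument runs as follows:
\begin{align*}
f \text{ is biased}
&\Rightarrow \text{the slices of $T$ have many common zeros over an extension field}\\
&\Rightarrow \text{the slices of $T$ lie in an ideal generated by few forms}\\
&\Rightarrow f \text{ has low rank.}
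\end{align*}
The first and last implications are routine. For the middle one, B\'ezout's inequality shows that the Jacobian matrix of the equations has small rank at most of their zeros. We keep the zeros at which it has a popular rank $s$, take its $(s+1)\times(s+1)$ minors as new equations, and repeat. After $d-1$ rounds some point survives. In the Taylor expansion at that point, each round accounts for one more order of the original equations, and $d-1$ orders determine them.

Several ideas here have a history. Reading off a rank decomposition from derivatives at a well-chosen point is the method of Schmidt~\cite{Sch85}, Cohen and Moshkovitz~\cite{CM23}, and Kazhdan, Lampert and Polishchuk~\cite{KLP24}. The passage to an extension field and back is taken from~\cite{CM23,MZ22}. The closest precedent is~\cite{MZ22}, where a good point is also found over a field of polynomial size by controlling a sequence of matrix ranks. Iterated Jacobian minors come from the Thom--Boardman classification of singularities~\cite{Boa67}. Our contribution is to see that these minors, with pigeonholing and Euler's identity, can do the work of local rank, with no need to track the multilinear structure.

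The final step uses the key idea of~\cite{MW26}, which is to decompose an entire basis of top-degree forms at once, as well as their Fourier computation. We apply that idea directly to bias, at an extremal decomposition. This makes rank-regularity and the accompanying lemmas on spaces of polynomials unnecessary.

\subsection{Organization}

Section~\ref{sec:WR} contains the whole proof. Section~\ref{subsec:zeros} treats forms with many common zeros, Section~\ref{subsec:bias} deduces the rank bound, and Section~\ref{subsec:together} proves the weak regularity lemma. Sections~\ref{sec:Apps} and~\ref{sec:Open} briefly discuss applications and open problems.

\subsection{Preliminaries}

Logarithms are to base $2$. Polynomials are formal, a \emph{form} is a homogeneous polynomial, and $f^{(i)}$ is the degree-$i$ homogeneous part of $f$. An ideal is \emph{homogeneous} if it is generated by forms, in which case it contains the homogeneous parts of all its members. For $f$ of degree $d \ge 2$, the \emph{rank} $\rk(f)$ is the least $s$ such that $f^{(d)}=g_1h_1+\cdots+g_sh_s$ with $g_i,h_i$ forms of positive degree over the same field. Fix a nontrivial additive character $\chi$ of $\F=\F_q$, and put $\bias(f)=\Exp_{x \in \F^n}\chi(f(x))$.

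For a finite set $W$ of polynomials, $J_W$ denotes the Jacobian matrix, whose rows are the gradients of the members of $W$. An empty matrix has rank $0$.

The only fact we use from algebraic geometry is the simplest case of \emph{B\'ezout's inequality}: polynomials $G_1,\ldots,G_N$ in $N$ variables over a field, of degrees at most $e_1,\ldots,e_N \ge 1$, have at most $e_1\cdots e_N$ common zeros at which their gradients are linearly independent.\footnote{Here is a standard proof. Given a finite set $S$ of such zeros, choose polynomials $h_z$, for $z \in S$, equal to $1$ at $z$ and to $0$ on the rest of $S$. The products $h_zG_1^{\alpha_1}\cdots G_N^{\alpha_N}$ are linearly independent: in a nontrivial combination, pick a term $(z,\alpha)$ with $|\alpha|$ least, and observe that the Taylor expansion at $z$ is nonzero in degree $|\alpha|$. As $t\to\infty$, there are $(|S|/\prod_i e_i+o(1))t^N/N!$ products with $\sum_i e_i\alpha_i \le t$. They have degree at most $t+O(1)$, so they lie in a space of dimension $(1+o(1))t^N/N!$.}

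\section{Weak Regularity}\label{sec:WR}

We prove the following explicit statement.

\begin{theorem}[weak regularity lemma]\label{thm:WRL}
Let $c \ge 1$ and $d<\ch(\F_q)$. Every $m$-tuple $\P$ of polynomials of degree at most $d$ over $\F_q$ has a weak $\e$-regular decomposition of some size
\[k \le (2mc)^{8d^22^d}, \qquad\text{with } \e q^{-k}=q^{-ck}.\]
\end{theorem}

\subsection{Forms with many common zeros}\label{subsec:zeros}

Throughout this subsection $\K$ is a field with $Q$ elements, polynomials lie in $\K[x_1,\ldots,x_N]$, and $\m$ is the ideal $(x_1,\ldots,x_N)$. The \emph{density} of $Z \sub \K^N$ is $\mu(Z)=|Z|/Q^N$. The core of the paper is the next theorem.

\begin{theorem}\label{thm:ideal}
Let $D,\rho$ be integers with $1 \le D<\ch(\K)$, $\rho \ge D$ and $Q \ge (4\rho)^{2D}$. Let $W$ be a finite set of forms of degree $D$ whose common zeros have density at least $Q^{-\rho}$. Then $W$ lies in an ideal generated by at most $4D^2\rho$ forms with degrees in $\{1,\ldots,D\}$.
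\end{theorem}

\subsubsection{Two lemmas on Jacobian matrices}

The first lemma says that zeros of high Jacobian rank are rare.

\begin{lemma}\label{lemma:count}
Let $W$ be a finite set of polynomials of degree at most $E$, where $E \ge 1$. Let $S \sub \K^N$ be a set of common zeros of $W$, at each of which $J_W$ has rank at least $s$. Then $\mu(S) \le (E/Q)^s$.
\end{lemma}
\begin{proof}
We may assume $S \neq \emptyset$, so $s \le N$. Let $G_1,\ldots,G_s$ be linear combinations of the members of $W$, and let $G_{s+1},\ldots,G_N$ be linear combinations of the polynomials $x_i-x_i^Q$, with coefficients to be chosen in the algebraic closure $\overline{\K}$. All the $G_i$ vanish on $S$.

For each $z \in S$, the Jacobian determinant of $G_1,\ldots,G_N$ at $z$ is a polynomial in the coefficients. It is not the zero polynomial, since $J_W(z)$ has $s$ independent rows and the gradients of the $x_i-x_i^Q$ form the standard basis. As $S$ is finite and $\overline{\K}$ is infinite, one choice of coefficients makes all these determinants nonzero. B\'ezout's inequality now gives $|S| \le E^sQ^{N-s}$.
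\end{proof}

The second lemma says that controlling the Jacobian minors to some order controls the polynomials themselves to one order more.

\begin{lemma}\label{lemma:order}
Let $W$ be a finite set of polynomials vanishing at $0$, and let $s$ be the rank of $J_W(0)$. Let $f_1,\ldots,f_s \in W$ have independent gradients at $0$, and let $I$ be a homogeneous ideal containing them. Let $1 \le t<\ch(\K)$. If all $(s+1)\times(s+1)$ minors of $J_W$ lie in $I+\m^t$, then $W \sub I+\m^{t+1}$.
\end{lemma}
\begin{proof}
Put $I^*=I+\m^{t+1}$, a homogeneous ideal. Let $\theta=\sum_i x_i\partial_i$. Euler's identity says that $\theta f=\sum_j jf^{(j)}$, so $\theta f_1,\ldots,\theta f_s \in I$. Order the variables so that $\Delta=\det(\partial_bf_a)_{a,b \le s}$ is nonzero at $0$ (if $s=0$ then $\Delta=1$). Given $g \in W$, consider
\[M=\det\begin{pmatrix}
\partial_1f_1 & \cdots & \partial_sf_1 & \theta f_1\\
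\vdots & & \vdots & \vdots\\
\partial_1f_s & \cdots & \partial_sf_s & \theta f_s\\
\partial_1g & \cdots & \partial_sg & \theta g
\end{pmatrix}.\]
By linearity in the last column, $M=\sum_i x_iM_i$, where each $M_i$ is zero or, up to sign, an $(s+1)\times(s+1)$ minor of $J_W$. Hence $M \in I^*$. On the other hand, cofactor expansion along the last column gives $M \equiv \Delta\cdot\theta g \pmod I$. Since $\Delta(0) \neq 0$, the polynomial $\Delta$ is invertible modulo $\m^{t+1}$, and therefore $\theta g \in I^*$.

As $I^*$ is homogeneous, $jg^{(j)} \in I^*$ for every $j$, and so $g^{(j)} \in I^*$ for $1 \le j \le t$. The higher parts of $g$ lie in $\m^{t+1}$, and $g^{(0)}=0$. Thus $g \in I^*$.
\end{proof}

\subsubsection{Iterating the minors}

A useful example to keep in mind is $W=\{x_1^D\}$ with $D \ge 2$. Its Jacobian vanishes at every zero, so the relevant minors are just derivatives, and the generator $x_1$ is found only in the last round.

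\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Put $R=4\rho$. We construct finite sets of polynomials $W_0,\ldots,W_D$ and sets of points $Z_0 \supseteq \cdots \supseteq Z_D$ such that
\[W_j \text{ vanishes on } Z_j, \qquad \deg f \le R^{j+1} \text{ for } f \in W_j, \qquad \mu(Z_j) \ge Q^{-\rho-j}.\]
Start with $W_0=W$ and its zero set $Z_0$. Suppose $W_j$ and $Z_j$ are given, with $j<D$. The degrees in $W_j$ are at most $R^D \le Q^{1/2}$. By Lemma~\ref{lemma:count}, the points of $Z_j$ at which $J_{W_j}$ has rank at least $R$ have density at most
\[Q^{-R/2}=Q^{-2\rho} \le Q^{-\rho-j-1} \le \mu(Z_j)/2.\]
So for some $s_j \in \{0,\ldots,R-1\}$, the points at which the rank equals $s_j$ make up a fraction at least $1/(2R) \ge 1/Q$ of $Z_j$. Let $Z_{j+1}$ be the set of these points, and let $W_{j+1}$ be the (possibly empty) set of $(s_j+1)\times(s_j+1)$ minors of $J_{W_j}$. These minors vanish on $Z_{j+1}$ and have degree at most $R\cdot R^{j+1}$, as required.

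Pick $z \in Z_D$, and replace every $f(x)$ in every $W_j$ by $f(z+x)$. This commutes with taking derivatives and minors. Now each $W_j$ vanishes at $0$, and $J_{W_j}(0)$ has rank $s_j$ for $j<D$. For each $j<D$ choose $s_j$ members of $W_j$ with independent gradients at $0$. Let $I$ be the ideal generated by the homogeneous parts of the chosen polynomials. We have $W_D \sub \m$, so Lemma~\ref{lemma:order} with $t=1,\ldots,D$ gives in turn
\[W_{D-1} \sub I+\m^2, \quad W_{D-2} \sub I+\m^3, \quad\ldots,\quad W_0 \sub I+\m^{D+1}.\]
In other words, $f(z+x) \in I+\m^{D+1}$ for each of the original forms $f \in W$. The degree-$D$ part of $f(z+x)$ is $f$ itself. Hence $f$ lies in the ideal generated by those generators of $I$ that have degree at most $D$. We chose at most $DR$ polynomials, all without constant term, so there are at most $D^2R$ such generators, all of positive degree.
\end{proof}

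\subsection{Bias and rank}\label{subsec:bias}

We return to $\F=\F_q$.

\begin{theorem}\label{thm:bias}
Let $f \in \F[x_1,\ldots,x_n]$ have degree $d$, where $2 \le d<\ch(\F)$, and let $r \ge 1$ be an integer. If $|\bias(f)| \ge q^{-r}$ then
\[2\rk(f) \le r\big(32d^2\lceil\log(2dr)\rceil\big)^d.\]
\end{theorem}

Put $D=d-1$ and $\Delta_vf(x)=f(x+v)-f(x)$. Recall that $T(v_1,\ldots,v_d)=\Delta_{v_1}\cdots\Delta_{v_d}f$ is a $d$-linear form with $T(x,\ldots,x)=d!\,f^{(d)}(x)$. Define its \emph{slices} $T_1,\ldots,T_n$ by
\[T(v_1,\ldots,v_D,x)=\sum_{i=1}^n x_iT_i(v_1,\ldots,v_D).\]
They are forms of degree $D$ in $Dn$ variables. The following lemma is standard (see~\cite{CM23}), and we include its proof.

\begin{lemma}\label{lemma:weyl}
If $\K$ is an extension of $\F$ of degree $\ell$, then the common zeros of $T_1,\ldots,T_n$ in $(\K^n)^D$ have density at least $|\bias(f)|^{(2\ell)^D}$.
\end{lemma}
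\begin{proof}
Let $\delta_j$ be the probability that all slices vanish when $v_1,\ldots,v_j \in \K^n$ and $v_{j+1},\ldots,v_D \in \F^n$ are uniform and independent. Applying the identity $|\bias(g)|^2=\Exp_v\bias(\Delta_vg)$ and Cauchy--Schwarz $D$ times, we get
\[|\bias(f)|^{2^D} \le \Exp_{v_1,\ldots,v_D \in \F^n}|\bias(\Delta_{v_1}\cdots\Delta_{v_D}f)|=\delta_0.\]
The equality holds because $\Delta_{v_1}\cdots\Delta_{v_D}f$ is an affine function of $x$ with linear part $T(v_1,\ldots,v_D,x)$.

It remains to show that $\delta_j \ge \delta_{j-1}^\ell$. Fix all vectors except $v_j$. The values of $v_j$ for which all slices vanish form a subspace $H$ of $\K^n$. Vectors in $\F^n$ that are independent over $\F$ stay independent over $\K$, so $\dim_\K H \ge \dim_\F(H\cap\F^n)$. That is,
\[\Pr_{v_j \in \K^n}[v_j \in H] \ge \Pr_{v_j \in \F^n}[v_j \in H]^\ell.\]
Now average over the other vectors and apply Jensen's inequality.
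\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Put
\[L=\lceil\log(2dr)\rceil, \qquad \ell=16d^2L, \qquad \rho=2^D\ell^{D-1}r,\]
and let $\K$ be the extension of $\F$ of size $Q=q^\ell$. By Lemma~\ref{lemma:weyl}, the common zeros of the slices over $\K$ have density at least $Q^{-\rho}$. Clearly $\rho \ge D$. Moreover, $4\rho \le (2\ell)^dr$, and since $L \ge 2$ we have $\log(2\ell)=5+2\log d+\log L \le 3L+2 \le 4L$. Therefore
\[2D\log(4\rho) \le 2d(4dL+L) \le \ell \le \log Q.\]
So Theorem~\ref{thm:ideal} places the slices in an ideal generated by at most $4D^2\rho$ forms over $\K$ with degrees in $\{1,\ldots,D\}$. Substitute $v_1=\cdots=v_D=x$ and use $d!\,f^{(d)}=\sum_i x_iT_i(x,\ldots,x)$. Taking degree-$d$ parts, we obtain $f^{(d)}=\sum_a g_ah_a$, with at most $4D^2\rho$ terms, where $g_a,h_a$ are forms of positive degree over $\K$.

To descend, take a basis $\omega_1,\ldots,\omega_\ell$ of $\K$ over $\F$ and write $g_a=\sum_b\omega_bg_{ab}$ with $g_{ab}$ forms over $\F$. Let $\pi\colon\K\to\F$ be $\F$-linear with $\pi(1)=1$. Applying $\pi$ to coefficients gives $f^{(d)}=\sum_{a,b}g_{ab}\,\pi(\omega_bh_a)$. Hence
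\[2\rk(f) \le 8D^2\rho\ell=8D^2(2\ell)^Dr \le (2\ell)^dr. \qedhere\]
\end{proof}

\subsection{Putting everything together}\label{subsec:together}

We allow a decomposition more parts the lower its degree is, and take one of lowest degree within this allowance.

\begin{proof}[Proof of Theorem~\ref{thm:WRL}]
We may assume that $\P$ is not constant. Put $u=2mc$ and $A=u^{8d^2}$, and define
\[k_d=A, \qquad k_{e-1}=Ak_e^2; \qquad\text{that is,}\quad k_e=A^{2^{d-e+1}-1} \quad (1 \le e \le d).\]
Let $e \ge 1$ be least such that $\P \sub \F[\X]$ for some tuple $\X$ of at most $k_e$ forms with degrees in $\{1,\ldots,e\}$. The value $e=d$ qualifies, because the components of $\P$ have at most $dm \le A$ homogeneous parts of positive degree. For the least $e$, take such an $\X$ of least length $k$. Then $\X$ is linearly independent, and $1 \le k \le k_1 \le u^{8d^22^d}$.

Let $V$ be the span of the degree-$e$ members of $\X$. Call a nonzero $Y \in V$ \emph{biased} if $|\bias(Y+G)|>q^{-ck}$ for some polynomial $G$ of degree less than $e$. We claim that the biased forms do not span $V$.

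If $e=1$ this is clear, as $V \neq 0$ and non-constant affine functions have bias $0$. So let $e \ge 2$, and put $r=\lceil ck\rceil \le uk$. Since $2dr \le Ak_e \le A^{2^{d-1}}$ and $d \ge 2$, we have
\[32d^2\lceil\log(2dr)\rceil \le 32d^2\,2^d\log A=2^{d+8}d^4\log u \le u^{5d+5} \le u^{8d-1}.\]
Theorem~\ref{thm:bias}, applied to $Y+G$, thus shows that every biased $Y$ satisfies
\begin{equation}\label{eq:cost}
2\rk(Y) \le uk\cdot u^{(8d-1)d} \le Ak.
\end{equation}
In particular, $Y$ is a polynomial in at most $Ak$ forms with degrees in $\{1,\ldots,e-1\}$. Suppose $V$ had a basis of biased forms. Collect these lower-degree forms for all elements of the basis, together with the members of $\X$ of degree less than $e$. This gives at most $Ak^2 \le k_{e-1}$ forms of degree less than $e$ generating an algebra that contains $\P$. That contradicts the choice of $e$, and proves the claim.

Hence some hyperplane $U$ of $V$ contains all the biased forms. Replace the degree-$e$ members of $\X$ by a form $X_1 \in V\setminus U$ and a basis of $U$. This changes neither $k$ nor $\F[\X]$. Now $X_1$ has the largest degree, and $\P \nsubseteq \F[\X']$ by the minimality of $k$.

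Finally, if $a \in \F^k$ has $a_1 \neq 0$, then the degree-$e$ part of $a\cdot\X$ lies in $V\setminus U$, so $|\bias(a\cdot\X)| \le q^{-ck}$. By Fourier inversion,
\[\Pr[\X=y]=q^{-k}\sum_{a \in \F^k}\chi(-a\cdot y)\bias(a\cdot\X).\]
The same formula for $\X'$ shows that the terms with $a_1=0$ contribute exactly $q^{-1}\Pr[\X'=y']$. The other terms contribute at most $q^{-ck}$ in absolute value, which is the remaining condition of Definition~\ref{def:reg}.
\end{proof}

\begin{remark}
The value of $A$ was chosen for convenience. The proof needs only $A \ge dm$ and the conclusion $2\rk(Y) \le Ak$ of~\eqref{eq:cost}. Both hold for $A=C_d\,u\log^du$ with $C_d$ large enough. For fixed $d$ and $mc\to\infty$, this gives $k \le (mc)^{2^d-1+o(1)}$.
\end{remark}

\begin{remark}\label{remark:converse}
Any proof of Theorem~\ref{thm:WRL} also proves a polynomial version of Theorem~\ref{thm:bias} for forms. Indeed, let $f$ be a form of degree $d \ge 2$ with $|\bias(f)| \ge q^{-r}$, and decompose it with $c=r+2$. Comparing degree-$d$ parts shows that $\deg X_1 \le d$, and that in case of equality $f=aX_1+G(\X')$ with $a \neq 0$. In that case
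\[|\bias(f)|=\Big|\sum_y\chi(ay_1+G(y'))\big(\Pr[\X=y]-q^{-1}\Pr[\X'=y']\big)\Big| \le q^{k-ck}<q^{-r},\]
a contradiction. So all the $X_i$ have degree less than $d$, and $\rk(f) \le k \le (2r+4)^{O_d(1)}$.
\end{remark}

\section{Applications}\label{sec:Apps}

The applications in Section~3 of~\cite{MW26} are deduced from the weak regularity lemma by elementary arguments, so they too no longer depend on results about tensor ranks. For example, let $\P\colon\F^n\to\F^m$ be a non-constant polynomial map of degree at most $d<\ch(\F)$, and let $\udeg(\P)$ be the least degree of a non-constant polynomial curve in its image. Moshkovitz and Woodruff show that the parts of a weak regular decomposition with $c=2$ have degree at most $d/\udeg(\P)$. By Theorem~\ref{thm:WRL}, $\P$ can therefore be written in terms of at most $(4m)^{8d^22^d}$ forms of degree at most $d/\udeg(\P)$. This is an explicit form of their improvement of a theorem of Karam~\cite{Kar23}.

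\section{Open Problems}\label{sec:Open}

\begin{problem}
The field in Theorem~\ref{thm:ideal} has to grow with $\rho$ because the degrees of the minors do. Is there a similarly short argument that gives $O_D(\rho)$ generators as soon as $Q$ is large in terms of $D$ alone? One could then take $\ell=O_d(1)$ in Section~\ref{subsec:bias}, and recover the linear bound of~\cite{CY26} for polynomials in large characteristic.
\end{problem}

\begin{problem}
Our argument, like that of~\cite{MW26}, squares the number of parts each time the degree drops, and would do so even with a linear rank bound. It therefore leaves open their question of whether the exponent in Theorem~\ref{thm:WRL} must grow exponentially with $d$.
\end{problem}

\end{document}
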